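\documentclass[letterpaper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.5in]{geometry}
\usepackage{enumerate}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\algi}{\hspace*{15pt}}
\newcommand{\algii}{\algi\algi}
\newcommand{\bmc}{{BM$st$C}}
\newcommand{\dks}{{D$k$S}}
\newcommand{\nfi}{{NFI}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\st}{$s$-$t$}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Short Proofs of Hardness and Approximation\\ for Network Flow Interdiction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Network Flow Interdiction asks for a set of edges of bounded cost whose deletion leaves the smallest possible maximum \st-flow.
Chestnut and Zenklusen proved that an $\alpha(n)$-approximation for this problem yields a $2\alpha(n^2)^2$-approximation for Densest $k$-Subgraph, and they gave a $2(n-1)$-approximation algorithm.
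We give simpler, self-contained proofs of both theorems.
The hardness proof rests on the fact that a cut contains zero or two edges of a triangle, and it gives the ratio $2\alpha(n+2)^2$.
The algorithm rests on the fact that Kruskal's forest contains the first edge of every cut. It has ratio $n$ and a smaller running time bound.
\end{abstract}

\smallskip
\noindent {\small {\bf Keywords:} Network flow interdiction, densest $k$-subgraph, approximation algorithms, primal-dual method}

\section{Introduction}

Let $G=(V,E)$ be an undirected network with $n$ vertices and $m$ edges, a source $s$, and a sink $t$.
Each edge $e$ has a capacity $u(e)$ and can be destroyed at a cost $c(e)$.
In \emph{Network Flow Interdiction (\nfi{})} an attacker destroys edges of total cost at most $B$ and wants the maximum \st-flow in what remains to be as small as possible.

The problem is strongly NP-hard~\cite{phillips,wood}; see~\cite{survey} for a survey.
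Burch et al.~\cite{burch} gave an algorithm that either approximates the optimum or overspends the budget by a bounded factor.
The analogous problem for global minimum cuts has approximation schemes (see~\cite{cong} and its references), but these enumerate near-minimum cuts, of which there can be exponentially many in the \st{} setting.

Chestnut and Zenklusen~\cite{cz} proved two main theorems about \nfi{}.
Their Theorem~3 turns any $\alpha(n)$-approximation for \nfi{} into a $2\alpha(n^2)^2$-approximation for Densest $k$-Subgraph (\dks{}).
Their Theorem~7 gives a $2(n-1)$-approximation for \nfi{} in time $O(m^{5/2}n^3)$.
We reprove both, and in each case the simpler argument gives a stronger statement.
The first ratio becomes $2\alpha(n+2)^2$, and the second becomes $n$, in time $O(m^2n^3)$.

\dks{} asks for $k$ vertices of a graph $H$ that induce as many edges as possible.
It has an $O(n^{1/4+\epsilon})$-approximation~\cite{bhaskara}, while the Exponential Time Hypothesis rules out the ratio $n^{1/(\log\log n)^\gamma}$ for some constant $\gamma>0$~\cite{manurangsi}.
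The reduction in~\cite{cz} subdivides the edges of $H$ and then brings an arbitrary attack into a normal form by three rounds of local changes.
Earlier, Guruganesh, Sanit\`a, and Swamy~\cite{gss} proved \dks{}-hardness for the closely related $k$-route \st-cut problem.
Building on Chuzhoy et al.~\cite{chuzhoy}, they pass through a vertex expansion problem and a directed network, which they then simulate by an undirected one.
Our reduction needs no subdivision, normal form, or directed network: it completes each edge of $H$ to a triangle through the sink.
The result is a version of the degree-weighted network that Goldberg~\cite{goldberg} used to find densest subgraphs with no size constraint; see also~\cite{pq}.
Hayrapetyan et al.~\cite{hkps} already related small dense subgraphs to minimum-size cuts of bounded capacity, which is the cut problem that our instances encode.
The final step, from a small subgraph with many edges to a dense $k$-subgraph, is standard and also appears in~\cite{cz}.

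The algorithm of~\cite{cz} is the only previous one we know of with ratio $O(n)$.
It guesses three thresholds, builds Gomory-Hu trees, and contracts well-connected pairs of vertices. Its analysis covers the output cut by $n-1$ minimum cuts.
From that algorithm we keep two Knapsack ideas, namely sorting by capacity per unit cost and guessing the largest surviving edge.
The rest is replaced by a single loop that pays equal amounts towards the edges of a spanning forest.
The payment rule is that of Bar-Yehuda and Even~\cite{be} for covering problems, and the successive removal of forests comes from sparse connectivity certificates, as in Nagamochi and Ibaraki~\cite{ni}.

Section~\ref{sec: preliminaries} fixes notation.
Section~\ref{sec: hardness} contains the reduction and Section~\ref{sec: approximation} the algorithm; they can be read independently.
Section~\ref{sec: variants} carries both over to Budgeted Minimum \st-Cut.

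\section{Preliminaries}\label{sec: preliminaries}

Graphs are undirected and loopless.
As in~\cite{cz}, the network of an \nfi{} instance may have parallel edges, and its capacities, costs, and budget lie in $\N=\{0,1,2,\ldots\}$.
For a function $w$ on edges, $w(X)$ means $\sum_{e\in X}w(e)$.
For a vertex set $W$, we write $E[W]$ for the edges with both ends in $W$ and $\delta(W)$ for those with exactly one.
An \st-cut is a vertex set that contains $s$ but not $t$.

A set $R\subseteq E$ is \emph{feasible} if $c(R)\leq B$.
Its value $\val(R)$ is the maximum \st-flow value in $G-R$, and $\OPT$ is the least value of a feasible set.
The max-flow/min-cut theorem says that
\[
\val(R)=\min\{u(\delta(C)\setminus R)\mid C\text{ is an \st-cut}\}.
\]
Once parallel edges are merged, a minimum \st-cut can be found in time $O(n^3)$~\cite{gt}.
Running times count arithmetic operations.

A \dks{} instance consists of a simple graph $H$ on $n$ vertices and an integer $0<k<n$.
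An $\alpha(n)$-approximation is a polynomial time algorithm that, on $n$-vertex instances, returns a feasible solution whose objective is within a factor $\alpha(n)\geq 1$ of the optimum.

\section{Hardness of approximation}\label{sec: hardness}

The plan is to build a network in which the optimal interdiction value is the least number of vertices that induce at least $\ell$ edges of $H$.
An approximate attack then gives a subgraph with enough edges but perhaps too many vertices.
We discard the surplus by the usual greedy rule~\cite{aitt}.
In this section $H=(V,E)$ has $n$ vertices and $m$ edges.

\begin{lemma}\label{lem: trim}
Given $W\subseteq V$ with $|W|=q\geq k\geq 2$, one can find in polynomial time $k$ vertices that induce at least $\frac{k(k-1)}{q(q-1)}|E[W]|$ edges.
\end{lemma}
\begin{proof}
Repeatedly delete a vertex of minimum degree from the subgraph induced by $W$.
When $j$ vertices are left, this destroys at most a $2/j$ fraction of the edges, and $\prod_{j=k+1}^{q}\frac{j-2}{j}=\frac{k(k-1)}{q(q-1)}$.
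\end{proof}

The network $G$ has vertex set $V\cup\{s,t\}$.
For each $v\in V$ it has a \emph{source edge} $sv$.
For each $vw\in E$ it has three \emph{triangle edges} $vw$, $vt$, and $wt$, where we use parallel edges so that the $m$ triangles are edge-disjoint.
The costs and capacities are as follows; the two large entries play the role of $\infty$.
\begin{center}
\begin{tabular}{c|c|c}
 & source edges & triangle edges\\\hline
cost $c$ & $2m+1$ & $1$\\\hline
capacity $u$ & $1$ & $n+1$
\end{tabular}
\end{center}

The \st-cuts of $G$ are the sets $C_W=\{s\}\cup(V\setminus W)$ with $W\subseteq V$.
The set $\delta(C_W)$ consists of $|W|$ source edges and a set $L_W$ of triangle edges.
The triangle of $vw$ contributes no edge to $L_W$ if $v,w\in W$, and exactly two edges otherwise.
Hence
\begin{equation}\label{eq: triangles}
c(L_W)=2\bigl(m-|E[W]|\bigr).
\end{equation}

\begin{lemma}\label{lem: correspondence}
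Let $0\leq\ell\leq m$ and give $G$ the budget $B=2(m-\ell)$.
\begin{enumerate}[(a)]\itemsep=0pt
\item If $W\subseteq V$ and $|E[W]|\geq\ell$, then $\OPT\leq|W|$.
\item From any feasible $R$ one can find in polynomial time a set $W\subseteq V$ with $|E[W]|\geq\ell$ and $|W|=\val(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $L_W$ is feasible by~\eqref{eq: triangles}, and its removal leaves $C_W$ with capacity $|W|$.

(b) Let $C_W$ be a minimum capacity \st-cut of $G-R$.
Its capacity is at most that of the cut $\{s\}$, which is at most $n$, so $L_W\subseteq R$.
Thus $c(L_W)\leq B$, and \eqref{eq: triangles} gives $|E[W]|\geq\ell$.
Source edges cost more than $B$, so none is in $R$, and $\val(R)=|W|$.
\end{proof}

\begin{theorem}\label{thm: hardness}
An $\alpha(n)$-approximation for \nfi{} yields a $2\alpha(n+2)^2$-approximation for \dks{}.
It also yields a $2\alpha(n^2)^2$-approximation, whether or not $\alpha$ is monotone.
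\end{theorem}
\begin{proof}
The case $k=1$ is trivial, so let $k\geq2$, and write $\alpha=\alpha(n+2)$.
For each $\ell=0,1,\ldots,m$, run the \nfi{} algorithm on $G$ with budget $2(m-\ell)$ and convert its output to a set $W$ by Lemma~\ref{lem: correspondence}(b).
Bring $W$ to size $k$, by Lemma~\ref{lem: trim} if it is too large and by adding arbitrary vertices if it is too small.
Return the best of these $k$-sets.

Consider the run in which $\ell$ is the optimal value of the \dks{} instance.
Lemma~\ref{lem: correspondence}(a) gives $\OPT\leq k$, so $|W|\leq\alpha k$, while $|E[W]|\geq\ell$.
If $|W|\leq k$, the resulting $k$-set is optimal.
Otherwise the number of edges it induces is at least
\[
\frac{k(k-1)}{(\alpha k)^2}\,\ell\;\geq\;\frac{\ell}{2\alpha^2}.
\]
For the second statement, pad $G$ with isolated vertices until it has $n^2\geq n+2$ vertices before calling the \nfi{} algorithm.
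\end{proof}

\begin{corollary}
For every $\epsilon>0$, an $O(n^{\epsilon/2})$-approximation for \nfi{} yields an $O(n^{\epsilon})$-approximation for \dks{}.
\end{corollary}

The corresponding exponent in~\cite{cz} is $\epsilon/4$.
That paper also observes that its network, on $n+m+2$ vertices, is bipartite with all costs and capacities $1$ or $\infty$.
To recover this, subdivide the edge $vw$ of each triangle and let both halves inherit its cost and capacity.
The instance is equivalent, because removing either half has the same effect as removing the edge.

\section{An $n$-approximation algorithm}\label{sec: approximation}

Now let $G=(V,E)$ be any \nfi{} instance with $n$ vertices and $m$ edges.
It is easier to choose the edges that the attacker spares than those that are destroyed.
Call $F\subseteq E$ \emph{sufficient} if some \st-cut $C$ has $c(\delta(C)\setminus F)\leq B$.
One minimum cost cut computation in $G-F$ tests this and finds such a cut.
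The set $R(F)=\delta(C)\setminus F$ is then feasible, and
\begin{equation}\label{eq: spare}
\val(R(F))\leq u(\delta(C)\cap F)\leq u(F).
\end{equation}
Conversely, fix an optimal attack $R^*$ and a minimum capacity \st-cut $C^*$ of $G-R^*$.
Then $F^*=\delta(C^*)\setminus R^*$ satisfies
\begin{equation}\label{eq: opt}
u(F^*)=\OPT\qquad\text{and}\qquad c(\delta(C^*))-c(F^*)\leq B.
\end{equation}
In particular $F^*$ is sufficient, and our task is to find a sufficient set of small capacity.

Order the edges once and for all by nondecreasing $\rho(e)=u(e)/c(e)$, where $\rho(e)=\infty$ if $c(e)=0$.
The words ``first'' and ``prefix'' refer to this order.
The \emph{greedy forest} of $X\subseteq E$ is given by Kruskal's rule: scan $X$ in order and keep each edge that closes no cycle with the edges already kept.
It has at most $n-1$ edges.
It contains the first edge of $X\cap\delta(C)$ whenever this set is nonempty, since a cycle cannot cross a cut exactly once.

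The idea is clearest when all capacities are $1$, so that the order is by decreasing cost.
Remove greedy forests from $G$, one after another, until their union is sufficient.
Each forest takes the costliest remaining edge of $\delta(C^*)$.
After $\OPT$ rounds the union therefore contains the $\OPT$ costliest edges of $\delta(C^*)$, and it is sufficient by~\eqref{eq: opt}.
It has at most $(n-1)\OPT$ edges.

With general capacities, an edge $e$ is removed only after it has been paid a total of $u(e)$, and each round pays the same amount to all edges of the forest.
The role of the costliest edges is taken by the prefix in the following classical bound for greedy Knapsack.

\begin{fact}\label{fact: knapsack}
Let $\lambda\geq 0$, let $D$ be a set of edges each of capacity at most $\lambda$, and let $Q\subseteq D$.
Then some prefix $P$ of $D$ has $c(P)\geq c(Q)$ and $u(P)\leq u(Q)+\lambda$.
\end{fact}
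\begin{proof}
Take the shortest prefix $P$ with $c(P)\geq c(Q)$.
If it is empty we are done.
Otherwise let $g$ be its last edge and $P'=P-g$.
Then $c(P')<c(Q)$, so $c(g)>0$ and $r=\rho(g)$ is finite.
The function $u-rc$ is nonpositive on $P'$ and nonnegative on $D\setminus P'$, so $u(P')-rc(P')\leq u(Q)-rc(Q)$.
Hence $u(P')\leq u(Q)$, and $g$ adds at most $\lambda$.
\end{proof}

To control $\lambda$, Algorithm~\ref{algo: approximation} tries every edge $f$ as the highest capacity edge of $F^*$.

\begin{algorithm}[ht]
{\bf Input:} $G=(V,E)$, $s,t\in V$, $u,c:E\to\N$, $B\in\N$\\
{\bf Output:} a feasible $R\subseteq E$ with $\val(R)\leq n\cdot\OPT$
\begin{enumerate}[{\bf 1}]\itemsep=-3pt
\item If $\emptyset$ is sufficient, return $R(\emptyset)$.
\item For each $f\in E$
\item\algi Set $F=\{f\}$, $A=\{e\in E-f\mid u(e)\leq u(f)\}$, and $p(e)=0$ for $e\in A$.
\item\algi While $F$ is not sufficient and $A\not\subseteq F$
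\item\algii Let $T$ be the greedy forest of $A\setminus F$.
\item\algii Raise $p$ on every edge of $T$ by $\Delta=\min_{e\in T}(u(e)-p(e))$.
\item\algii Add to $F$ an edge $e\in T$ with $p(e)=u(e)$.
\item\algi Store $F$ if it is sufficient.
\item Return $R(F)$ for a stored set $F$ of least capacity.
\end{enumerate}
\caption{Paying for greedy forests.}\label{algo: approximation}
\end{algorithm}

\begin{theorem}\label{thm: approximation}
Algorithm~\ref{algo: approximation} approximates \nfi{} within a factor $n\leq 2(n-1)$, in time $O(m^2n^3)$.
\end{theorem}
\begin{proof}
If $\emptyset$ is sufficient, the output has value $0$.
Otherwise $F^*\neq\emptyset$, and we consider the run in which $f$ is a highest capacity edge of $F^*$.
Apply Fact~\ref{fact: knapsack} with $D=A\cap\delta(C^*)$, $Q=F^*-f$, and $\lambda=u(f)$.
It gives a prefix $P$ of $D$ with
\[
c(P+f)\geq c(F^*)\qquad\text{and}\qquad u(P)\leq\OPT.
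\]
As $P+f\subseteq\delta(C^*)$, every set that contains $P+f$ is sufficient by~\eqref{eq: opt}.
So the run ends with a sufficient set, because $P\subseteq A$, and every iteration of the while loop starts with $P\not\subseteq F$.

In each iteration, then, the first edge of $(A\setminus F)\cap\delta(C^*)=D\setminus F$ lies in the prefix $P$, and the greedy forest $T$ contains it.
Thus $p(P)$ rises by at least $\Delta$, while $p(A)$ rises by at most $(n-1)\Delta$.
Since $p\leq u$ on $A$, with equality on $F-f$, at the end of the run we have
\begin{equation}\label{eq: charging}
u(F-f)\leq p(A)\leq(n-1)\,p(P)\leq(n-1)\,u(P).
\end{equation}
Both $u(P)$ and $u(f)$ are at most $\OPT$, so $u(F)\leq n\cdot\OPT$.
The ratio follows from~\eqref{eq: spare}.

There are $m$ runs, and each has fewer than $m$ iterations because $F$ grows in every iteration.
For each pair of vertices, maintain the total cost of the edges of $E\setminus F$ joining them and the ordered list of the edges of $A\setminus F$ joining them.
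After the initial sort this takes time $O(m+n^2)$ per run.
Only the head of a list can enter $T$, so both the greedy forest and the sufficiency test take time $O(n^3)$.
\end{proof}

Guessing more edges helps, as it does in~\cite[Corollary~8]{cz}, where the ratio is $(1+\frac1k)(n-1)$ and the time is $O(m^{k+3/2}n^3)$.

\begin{corollary}
For every fixed integer $k\geq1$, \nfi{} can be approximated within $\max\{n-1,\,1+\frac{n-1}{k}\}\leq(1+\frac1k)(n-1)$ in time $O(m^{k+1}n^3)$.
In particular, $k=2$ gives the ratio $n-1$ for all $n\geq3$.
\end{corollary}
\begin{proof}
Make one run for each of the at most $m^k$ nonempty sets $S$ of at most $k$ edges.
Start it with $F=S$, and let $A$ consist of the edges outside $S$ of capacity at most $\lambda=\min_{e\in S}u(e)$.
If $1\leq|F^*|\leq k$, then $F^*$ itself is stored.
If $|F^*|>k$, let $S$ consist of $k$ highest capacity edges of $F^*$, so that $\lambda\leq u(S)/k$.
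Fact~\ref{fact: knapsack} with $Q=F^*\setminus S$ gives $c(P\cup S)\geq c(F^*)$ and $u(P)\leq u(Q)+u(S)/k$.
The argument for~\eqref{eq: charging}, with $S$ in place of $f$, now shows
\[
u(F)\leq u(S)+(n-1)u(P)\leq\Bigl(1+\frac{n-1}{k}\Bigr)u(S)+(n-1)u(Q).
\]
The claim follows because $u(S)+u(Q)=\OPT$.
\end{proof}

\section{Variants of \nfi{}}\label{sec: variants}

Budgeted Minimum \st-Cut (\bmc{}) has the same input as \nfi{} and asks for an \st-cut $C$ that minimizes $u(\delta(C))$ subject to $c(\delta(C))\leq B$.
We assume that such a cut exists.

\begin{corollary}
\bmc{} has an $n$-approximation, and any $\alpha(n)$-approximation for \bmc{} yields a $2\alpha(n+2)^2$-approximation for \dks{}.
\end{corollary}
\begin{proof}
For the first claim we double the edges, as in~\cite{cz}.
Replace each edge $e$ by a first copy of cost $c(e)$ and capacity $M=n\cdot u(E)+1$, and a second copy of cost $B+1$ and capacity $u(e)$.
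Let $z$ be the \bmc{} optimum.
Removing the first copies across an optimal cut shows that the \nfi{} optimum is at most $z$, so Theorem~\ref{thm: approximation} gives a feasible $R$ with $\val(R)\leq nz<M$.
Let $C$ be a minimum capacity \st-cut after $R$ is removed.
Then $R$ contains every first copy across $C$ and no second copy.
In the original instance, $C$ therefore has cost at most $B$ and capacity $\val(R)$.

For the second claim, take the network of Section~\ref{sec: hardness} and lower the cost of the source edges and the capacity of the triangle edges to $0$.
The cut $C_W$ then has capacity $|W|$, and by~\eqref{eq: triangles} it meets the budget $2(m-\ell)$ exactly when $|E[W]|\geq\ell$.
This replaces Lemma~\ref{lem: correspondence} in the proof of Theorem~\ref{thm: hardness}.
\end{proof}

Chestnut and Zenklusen also derive hardness for directed, node-wise, and min-cost \nfi{} by reductions from \nfi{}.
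Theorem~\ref{thm: hardness} can take the place of their hardness theorem in those derivations.

\end{document}
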